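\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\LL}{\mathbb L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sg}{\mathfrak S}

\newtheorem{theorem}{Theorem}
\newtheorem{statement}{Statement}
\newenvironment{definition}{\smallskip\noindent{\bf Definition}:}{\smallskip\par}
\newenvironment{example}{\smallskip\noindent{\bf Example}.}{\smallskip\par}
\newenvironment{remarks}{\smallskip\noindent{\bf Remarks}.}{\smallskip\par}
\newenvironment{proof}{\noindent{\bf Proof}.}{{ $\square$}\smallskip\par}
\newcommand{\step}[1]{\medskip\par\underline{#1}}

\title{Powers of series and symmetric powers of varieties\\ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gusein-Zade, Luengo and Melle-Hern\'andez constructed a power structure over the
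Grothendieck semiring of complex varieties for which $(1+t+t^2+\ldots)^M$ is
Kapranov's zeta function of $M$. We find all fields, and all Noetherian base
schemes, over which such a structure exists, without modifying the symmetric
powers or adding relations to the semiring. It exists exactly when every residue
field of positive characteristic is a prime field; in particular it exists over
$\F_p$ and over $\Z$. Over the Grothendieck ring localized by the affine line, and
over the Grothendieck ring of stacks, we construct it for every field. The proofs
rest on a factorization of the zeta function over Frobenius twists. As an
application we obtain infinitely many effective power structures over the
Grothendieck ring of complex varieties.
\end{abstract}

Let $k$ be a field. By a variety we mean a quasi-projective $k$-scheme. Denote by
$S_0(\Var_k)$ and $K_0(\Var_k)$ the Grothendieck semiring and ring of varieties,
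and by $\LL$ the class of the affine line. A variety and its class are denoted by
the same letter. Two varieties are equal in $S_0(\Var_k)$ exactly when they are
piecewise isomorphic, that is, when they have finite partitions into reduced
locally closed subschemes which are isomorphic in pairs (see \cite[Ch.~2]{CNS}).
Kapranov's zeta function \cite{K} of a variety $M$ is
$$
\zeta_M(t)=\sum_{n\ge0}S^nM\cdot t^n,\qquad S^nM=M^n/\Sg_n .
$$

The main theorem of \cite{GLM1} says that for $k=\C$ one can raise series over
$S_0(\Var_k)$ to powers from $S_0(\Var_k)$ in such a way that
\begin{equation}\label{norm}
(1+t+t^2+\ldots)^M=\zeta_M(t)\qquad\mbox{for every variety }M.
\end{equation}
The operation is then extended to $K_0(\Var_\C)$ and to $K_0(\Var_\C)[\LL^{-1}]$.
The same proofs work over any field of characteristic zero.

In characteristic $p$ the known versions change the statement. Either $S^nM$ is
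replaced by a union of configuration spaces \cite{GLM3}, or universally
homeomorphic varieties are identified (\cite{Mu}, \cite{BM}, \cite{Li}), which does
change the semiring \cite{B}. Without these changes, Ekedahl \cite[\S2]{E} showed
that $\zeta$ is still a pre-$\lambda$-structure on $K_0(\Var_k)$, so that it defines
powers over this ring (see also \cite{BM}). This gives nothing over the semiring.
Nor does it give the localization: the known method uses the equation
$\zeta_{\LL M}(t)=\zeta_M(\LL t)$, which Ekedahl proves only in degrees below $p$, a
restriction he expected to be necessary. Here we settle both questions for all
fields. No resolution of singularities is used.

\begin{definition}
A {\em power structure} over a (semi)ring $R$ assigns to $A\in1+tR[[t]]$ and
$M\in R$ a series $A^M\in1+tR[[t]]$ so that
\begin{enumerate}
\item $A^0=1$;
\item $A^1=A$;
\item $(AB)^M=A^MB^M$;
\item $A^{M+N}=A^MA^N$;
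\item $A^{MN}=(A^N)^M$;
\item $(1+t)^M=1+Mt+\ldots$;
\item $(A(t^s))^M=A^M(t^s)$ for $s\ge1$.
\end{enumerate}
\end{definition}

This is the definition now in use (see \cite{GLM3}). The first version of
\cite{GLM1} asked only for properties 1--5, although its construction has all
seven. We give the answer for both definitions.

\begin{theorem}\label{main}
Let $k$ be a field.

{\rm(a)} A power structure over $S_0(\Var_k)$ satisfying {\rm(\ref{norm})} exists if
and only if $k$ has characteristic zero or is a prime field $\F_p$.

{\rm(b)} An operation over $S_0(\Var_k)$ with properties {\rm1--5} satisfying
{\rm(\ref{norm})} exists if and only if $k$ has characteristic zero or is finite.
\end{theorem}

\begin{proof}
We first compare $\zeta_M$ with the construction of \cite{GLM1}. The difference
comes from the diagonal of $S^pM$, which is the Frobenius twist of $M$ rather than
$M$. The comparison gives the existence claims. It also shows that any operation
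satisfying (\ref{norm}) would force certain surfaces to lie in certain symmetric
powers. We then construct curves for which this does not happen.

We shall use the following standard criterion.

\begin{statement}\label{points}
If a morphism of varieties $f:X\to Y$ is bijective on $K$-points for every
separably closed field $K\supset k$, then $X=Y$ in $S_0(\Var_k)$.
\end{statement}

\begin{proof}
Taking Galois invariants, we get a bijection for every field $K\supset k$. Apply
this to the residue field of a generic point of $Y$. It gives a section of $f$ over
a non-empty open set $V\subset Y_{\rm red}$. As $f$ is injective, the section
identifies $V$ with $f^{-1}(V)_{\rm red}$. Now use Noetherian induction.
\end{proof}

\step{The geometric power structure.}
For $A=1+\sum_{i\ge1}A_it^i$, define $A^M$ by the formula of \cite{GLM1}: its
coefficient at $t^n$ is
\begin{equation}\label{geom}
\sum_{\sum in_i=n}\Bigl(\bigl(M^{\sum n_i}\setminus\Delta\bigr)\times
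\prod_iA_i^{n_i}\Bigr)\Big/\prod_i\Sg_{n_i}.
\end{equation}
Here $\Delta$ is the locus where two points coincide, and $\Sg_{n_i}$ permutes
$n_i$ copies of $M$ together with the copies of $A_i$. From now on the notation
$A^M$ is reserved for this {\em geometric} operation; other operations are written
$A^{*M}$.

The argument of \cite{GLM1} shows that (\ref{geom}) is a power structure over any
field (cf.\ \cite{GLM3}). Let us recall why. The actions in (\ref{geom}) are free.
Hence, for $K$ separably closed, a $K$-point of (\ref{geom}) is a finite subset of
$M(K)$ whose points carry labels from $\coprod_{i\ge1}A_i(K)$, with total weight
$n$; a label from $A_i$ has weight $i$. By Statement~\ref{points}, cutting $M$ or
the $A_i$ into pieces does not change the class (\ref{geom}). For property 3, send
a configuration labelled by pairs $(a,b)$ to the two configurations labelled by
the $a$'s and by the $b$'s, omitting points of weight zero. For property 4, take
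the union of two configurations. For property 5, regard a configuration in $M$
labelled by configurations in $N$ as a configuration in $M\times N$. These maps
come from permutation-invariant morphisms of the spaces of ordered configurations
and are bijective on $K$-points, so Statement~\ref{points} applies. The other
properties are immediate.

Put $Z_M(t)=(1+t+t^2+\ldots)^M$. In characteristic zero separably closed fields are
algebraically closed, and Statement~\ref{points} gives $Z_M=\zeta_M$. For the rest
of the proof let $k$ have characteristic $p>0$.

\step{Factorization of the zeta function.}
Let $\Phi X$ be the reduced base change of $X$ along the map $k\to k$,
$c\mapsto c^p$. Then $\Phi$ is an endomorphism of $S_0(\Var_k)$ which commutes with
geometric powers. The relative Frobenius $F:X_{\rm red}\to\Phi X$ is bijective on
geometric points. If $X_{\rm red}=\Spec R$, the coordinate ring of $\Phi X$ is the
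$k$-span $kR^p$ of the $p$-th powers in $R$.

The next statement is classical (cf.\ \cite[I.10]{D}, \cite{R}); we include a proof.

\begin{statement}\label{cycles}
Let $K\supset k$ be separably closed, and let $z=\sum n_x[x]$ be an effective cycle
of degree $n$ on $X(\overline K)$. For $x$ in its support, let $q_x$ be the largest
power of $p$ dividing $n_x$. Then $z$ is a $K$-point of $S^nX$ if and only if
$f(x)^{q_x}\in K$ for all such $x$ and all functions $f$ regular at $x$. The
reduced diagonal of $S^pX$ is isomorphic to $\Phi X$, the cycle $p[x]$
corresponding to $F(x)$.
\end{statement}

\begin{proof}
We may assume that $X$ is affine; let $X_K=\Spec R$. Suppose that $z$ is a
$K$-point, and let $f\in R$ take distinct values at the points of its support. The
polynomial $\prod(T-f(x))^{n_x}$ lies in $K[T]$. Its irreducible factors have the
form $(T-f(x))^{p^e}$, so $p^e$ divides $n_x$ and $f(x)^{q_x}\in K$. Thus the
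functions satisfying the required condition form a $K$-subspace of $R$ which
contains the complement of finitely many proper subspaces. As $K$ is infinite, it
is all of $R$.

For the converse it is enough to treat $z=q[x]$ with $q$ a power of $p$, because
addition of cycles is a morphism. Choose a basis $(e_i)$ of $R$. The invariants in
$R^{\otimes q}$ are spanned by the sums over orbits of the tensors
$e_{i_1}\otimes\dots\otimes e_{i_q}$. The size of an orbit is a multinomial
coefficient, divisible by $p$ unless all the indices are equal. So the restrictions
of the invariants to the diagonal form the span of the $e_i^q$, and their values at
$x$ lie in $K$. The same computation over $k$, with $q=p$, gives the last claim.
\end{proof}

Put $\tau(t)=1+t+\ldots+t^{p-1}$.

\begin{statement}\label{factor}
For every variety $X$ one has, in $S_0(\Var_k)[[t]]$,
\begin{equation}\label{frob}
\zeta_X(t)=\tau(t)^X\cdot\zeta_{\Phi X}(t^p)=\prod_{i\ge0}\tau(t^{p^i})^{\Phi^iX}.
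\end{equation}
\end{statement}

\begin{proof}
The coefficient $T_a$ of $\tau^X$ at $t^a$ parametrizes configurations in $X$ with
multiplicities less than $p$ and total multiplicity $a$. The embedding
$\Phi X\subset S^pX$ and addition of cycles give a morphism
$$
\coprod_{a+pb=n}T_a\times S^b(\Phi X)\longrightarrow S^nX .
$$
It is bijective on geometric points. Indeed, if $n_x=a_x+pb_x$ with $0\le a_x<p$,
the only preimage of $z=\sum n_x[x]$ is the pair $z_0=\sum a_x[x]$,
$z_1=\sum b_x[F(x)]$.

Suppose that $z$ is a $K$-point with $K$ separably closed. We use
Statement~\ref{cycles}. If $a_x\ne0$, then $q_x=1$, so $x$ and $F(x)$ are
$K$-points. In particular $z_0\in T_a(K)$. If $a_x=0$, the largest power of $p$
dividing $b_x$ is $q_x/p$. Functions on $\Phi X$ are locally $k$-linear
combinations of $p$-th powers $f^p$, and $(f(x)^p)^{q_x/p}\in K$. Hence $z_1$ is a
$K$-point as well. Statement~\ref{points} gives the first equation, and iteration
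gives the second.
\end{proof}

In particular $\zeta_X$ depends only on the class of $X$, and
$\zeta_{X+Y}=\zeta_X\zeta_Y$.

\step{Proof of existence.}
Since $1+t+t^2+\ldots=\tau(t)(1+t^p+t^{2p}+\ldots)$, properties 3 and 7 give
\begin{equation}\label{plain}
Z_X(t)=\tau(t)^X\cdot Z_X(t^p)=\prod_{i\ge0}\tau(t^{p^i})^X .
\end{equation}
By (\ref{frob}), $Z_X=\zeta_X$ whenever $\Phi X=X$ in $S_0(\Var_k)$. For $k=\F_p$
this holds for all $X$, which proves existence in (a).

Now let $k$ be any finite field. Write $|M|$ for the number of $k$-points of $M$
and $M^\circ$ for $M\setminus M(k)$. Both are additive in $M$, and
$$
M=|M|+M^\circ,\qquad |MN|=|M|\,|N|,\qquad (MN)^\circ=|M|\,N^\circ+M^\circ N .
$$
For $A=1+A_1t+\ldots$ put $A^{*M}=A^{|M|}\cdot\zeta_{A_1M^\circ}(t)$. Properties
1--4 and equation (\ref{norm}) are clear. The coefficient of $A^{*N}$ at $t$ is
$A_1N$, so
$$
(A^{*N})^{*M}=A^{|M||N|}\cdot\zeta_{A_1(|M|N^\circ+M^\circ N)}=A^{*MN}.
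$$
This proves existence in (b).

\step{A family of curves.}
Fix distinct primes $m_0,m_1,m_\infty>2p$, a prime
$\ell>2p\max(m_0,m_1,m_\infty)$, and an integer $n\ge16p\ell$ such that $\ell$
divides $m_0+m_1+m_\infty+n$. Call $f\in k[x]$ {\em admissible} if it has degree
$n$, has no multiple roots in $\overline k$, and $f(0)f(1)\ne0$. For such $f$ put
$$
g_f(x)=x^{m_0}(x-1)^{m_1}f(x),\qquad C_f=\{(x,y):\ y^\ell=g_f(x),\ y\ne0\}.
$$
The curve $C_f$ is smooth and geometrically integral. One has
$\Phi C_f=C_{f^{(p)}}$, where $f^{(p)}$ is obtained by raising the coefficients of
$f$ to the power $p$. We call $C_f$ and $C_h$ {\em unrelated} if $f/h$ is not the
$\ell$-th power of an element of $k^*$.

\begin{statement}\label{rigid}
Let $C_f$ and $C_h$ be unrelated, let $V$ be a geometrically integral variety, and
let $K=k(C_h\times V)$. Denote the coordinates on $C_h$ by $(u,w)$, and let
$\partial$ be the $k(V)$-derivation of $K^{\rm sep}$ with $\partial u=1$. If
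$E\subset K^{\rm sep}$ is an extension of $K$ of degree at most $p$ and
$(x,y)\in C_f(E)$, then $\partial x=\partial y=0$.
\end{statement}

\begin{proof}
As $\ell y^{\ell-1}\partial y=g_f'(x)\partial x$, it is enough to show that
$\partial x=0$. Suppose not. Let $\Omega$ be the algebraic closure of $k(V)$ in
$\overline K$. The field $E\Omega$ is separable of degree at most $p$ over
$\Omega(u,w)$. Put $H=\Omega(u,x)$. This field is separable over $\Omega(u)$, and
also over $\Omega(x)$ because $dx/du\ne0$. Let $b\le p\ell$ and $c$ be the
respective degrees, and let $\Gamma$ be the smooth projective curve with function
field $H$. By Riemann's inequality \cite[3.11.4]{St} its genus is at most
$(b-1)(c-1)$. The Hurwitz formula therefore gives, for the ramification indices of
$x$ and $u$,
\begin{equation}\label{hur}
\sum_{P\in\Gamma}(e_x(P)-1)<2bc,\qquad\sum_{P\in\Gamma}(e_u(P)-1)<2bc .
\end{equation}

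The degree of $y$ over $H(w)$ is $1$ or $\ell$, and is at most $p$. So $y\in H(w)$.
By Kummer theory $g_f(x)\in g_h(u)^jH^{*\ell}$ for some $0\le j<\ell$. If $w\in H$,
we take $j=0$. If $w\notin H$, then $b\ell=[H(w):\Omega(u)]\le p\ell$, so $b\le p$.
Define a function $\mu_f$ on ${\mathbb P}^1(\Omega)$ to be $m_a$ at $a=0,1,\infty$,
to be $1$ at the roots of $f$, and to be $0$ elsewhere. It is congruent modulo
$\ell$ to the order of $g_f$. Hence, for all $P\in\Gamma$,
\begin{equation}\label{cong}
e_x(P)\,\mu_f(x(P))\equiv j\,e_u(P)\,\mu_h(u(P))\pmod\ell .
\end{equation}

Let $s$ be the number of points at which the right hand side is non-zero modulo
$\ell$. Then $s=0$ if $w\in H$, and $s\le p(n+3)$ otherwise. At every other point
where $x$ is a root of $f$, the index $e_x$ is divisible by $\ell$. So the $n$ roots
of $f$ have at most $s+nc/\ell$ preimages under $x$, and (\ref{hur}) gives
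$nc-s-nc/\ell<2bc$. Since $\ell>8$ and $2b\le n/8$, we get $\frac34nc<s$. It follows
that
$$
w\notin H,\qquad b\le p,\qquad c\le2p .
$$

By (\ref{hur}), fewer than $8p^2$ points are ramified for $x$ or for $u$. At most
$3p$ points have $u(P)\in\{0,1,\infty\}$. As $n>8p^2+3p$, there is a point of
neither kind at which $x$ is a root of $f$. There (\ref{cong}) reads
$1\equiv j\mu_h(u(P))$ with $\mu_h(u(P))\in\{0,1\}$, so $j=1$.

Now both sides of (\ref{cong}) lie between $0$ and $\ell-1$, so they are equal. The
$m_a$ are distinct primes larger than all ramification indices. Hence, for
$a=0,1,\infty$, one has $x(P)=a$ if and only if $u(P)=a$, and then $e_x(P)=e_u(P)$.
So $x$ and $u$ have the same divisor and take the value $1$ at a common point, that
is, $x=u$.

Thus $f(u)/h(u)$ is an $\ell$-th power in $\Omega(u)$. Since $f$ and $h$ have simple
roots, $f/h$ is a constant $\lambda\in k^*$. We have $\lambda=(y/w)^\ell$ in $E$.
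Taking norms and using $[E:K]<\ell$, we see that $\lambda$ is an $\ell$-th power in
$K$. But $k$ is algebraically closed in $K$, so $\lambda\in k^{*\ell}$, a
contradiction.
\end{proof}

\begin{statement}\label{diag}
Let $X$ be a product of curves of our family, $C$ a curve of the family, and $V$ a
geometrically integral variety. Let $\xi$ be a point of the scheme $S^pX$ whose
residue field is $k$-isomorphic to $K=k(C\times V)$.

{\rm(i)} If $C$ is unrelated to every factor of $X$, then $\xi$ lies on the diagonal.

{\rm(ii)} If $C$ is unrelated to every factor of $\Phi X$, then $\xi$ does not lie
on the diagonal.
\end{statement}

\begin{proof}
(i) Otherwise all multiplicities of the cycle corresponding to $\xi$ are less than
$p$. By Statement~\ref{cycles} its points lie in $X(K^{\rm sep})$. There are at most
$p$ of them and the Galois group permutes them, so each is defined over an
extension of $K$ of degree at most $p$. By Statement~\ref{rigid}, $\partial$ kills
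all their coordinates. The field generated over $k$ by these coordinates contains
the residue field $K$ of $\xi$. This contradicts $\partial u=1$.

(ii) Otherwise $\xi$ is a $K$-point of $\Phi X$ whose coordinates generate $K$.
Statement~\ref{rigid} with $E=K$ gives the same contradiction.
\end{proof}

If $k\ne\F_p$, there are monic admissible polynomials $f\notin\F_p[x]$: take
$f=(x-a)f_1$, where $a\in k\setminus\F_p$ and $f_1\in\F_p[x]$ is monic and
irreducible of degree $n-1$ with $f_1(a)\ne0$. There are infinitely many of them if
$k$ is infinite. For such $f$ the curve $\Phi C_f$ is unrelated both to $C_f$ and to
$\Phi^2C_f$.

Below we write $X'$ for $\Phi X$, and $X\le Y$ if $Y=X+W$ for some
$W\in S_0(\Var_k)$. In that case $X$ is piecewise isomorphic to a constructible
subset of $Y$, so every residue field of $X$ is a residue field of $Y$. If one
series divides another in the monoid $1+tS_0(\Var_k)[[t]]$, then the relation $\le$
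holds between their coefficients in each degree. Note also that an operation $*$
satisfying (\ref{norm}) and property 5 satisfies
\begin{equation}\label{zz}
(\zeta_N)^{*M}=\zeta_{NM}.
\end{equation}

\step{Proof of non-existence in (a).}
Let $k\ne\F_p$, and suppose that $*$ is a power structure satisfying (\ref{norm}).
Take $C=C_f$ with $f$ monic and not in $\F_p[x]$. Raise the equation
$\zeta_C(t)=\tau^C\cdot\zeta_{C'}(t^p)$ to the power $C$ by means of $*$. By
(\ref{zz}) and properties 3 and 7, the series $\zeta_{C'C}(t^p)$ divides
$\zeta_{C^2}(t)$. Hence
\begin{equation}\label{ineq}
C'\times C\le S^p(C\times C).
\end{equation}
So $S^p(C\times C)$ has a point with residue field $k(C'\times C)$. It lies on the
diagonal by Statement~\ref{diag}(i) applied to the curve $C'$, and off the diagonal
by Statement~\ref{diag}(ii) applied to the curve $C$. This contradiction proves (a).

\step{Proof of non-existence in (b).}
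Let $k$ be infinite. Rational points will take the place of property 7.

\begin{statement}\label{many}
After interchanging $m_0$ and $m_\infty$ if necessary, the family contains a curve
$M$ which is unrelated to $M'$ and has infinitely many $k$-points. For such a curve
$\tau(t^p)$ divides $\tau(t)^M$.
\end{statement}

\begin{proof}
If $k$ is algebraic over $\F_p$, or if $k^*=k^{*\ell}$, take $M=C_h$ with $h$ monic
and not in $\F_p[x]$. The set $M(k)$ is infinite, by the Weil bound in the first
case and trivially in the second.

In the remaining case the elements transcendental over $\F_p$ generate $k^*$, so
one of them, say $s$, is not an $\ell$-th power. Take an irreducible
$h_0\in\F_p[x]$ of degree $n$ and put $c=g_{h_0}(s)$. Interchanging $m_0$ and
$m_\infty$ multiplies $c$ by $s^{m_\infty-m_0}\notin k^{*\ell}$, so we may assume
that $c\notin k^{*\ell}$. Put $h=h_0/c$ and $M=C_h$. Then
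$h/h^{(p)}=c^{p-1}\notin k^{*\ell}$. For every power $q$ of $p$ with
$q\equiv1\pmod\ell$, the curve $M$ contains the point $(s^q,c^{(q-1)/\ell})$.

For the last claim, let $M_r$ be obtained from $M$ by removing the first $r$ terms
of a sequence of distinct $k$-points. Put $Q_r=\tau(t)^r/\tau(t^p)\in\Z[[t]]$. The
coefficient of $Q_r$ at $t^i$ is a polynomial in $r$ with leading term $r^i/i!$. So,
for fixed $d$ and all large $r$, the coefficients of $Q_r$ in degrees below $d$ are
non-negative, and $\tau^{M_r}Q_r$ is defined over $S_0(\Var_k)$ modulo $t^d$. For
large $r$ this truncated series does not depend on $r$, because
$\tau^{M_r}=\tau^{M_{r+1}}\tau$ and $\tau Q_r=Q_{r+1}$. Letting $d$ grow, we obtain a
series $B$ over $S_0(\Var_k)$ with $\tau(t^p)B=\tau^M$.
\end{proof}

Fix such a curve $M=C_h$. Choose $N=C_f$ with $f$ monic, $f\notin\F_p[x]$, and
$f^{(p)}$ proportional neither to $h$ nor to $h^{(p)}$. Then $N'$ is unrelated to
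each of $N$, $N''$, $M$, $M'$. Consider the geometric power
$$
A=\tau(t^p)^{N'}=1+N't^p+\ldots
$$
By (\ref{frob}), $A$ divides $\zeta_N$. By Statement~\ref{many} it also divides
$(\tau^M)^{N'}=\tau^{N'M}$, and hence $\zeta_{N'M}$.

Suppose that $*$ has properties 1--5 and satisfies (\ref{norm}). Let $W$ be the
coefficient of $A^{*M}$ at $t^p$. By property 3 and (\ref{zz}),
$$
W\le S^p(N\times M),\qquad W\le S^p(N'\times M\times M).
$$
By properties 2 and 4, $A^{*M}=A^r\cdot A^{*M_r}$. So $rN'\le W$ for all $r$, and $W$
has infinitely many points with residue field $k(N')$.

Regard $W$ as a constructible subset of $S^p(N\times M)$. By
Statement~\ref{diag}(i), with $V$ a point, all these points lie on the diagonal,
which is the irreducible surface $N'\times M'$. A constructible subset of this
surface which contains the generic points of infinitely many curves contains the
generic point of the surface. Therefore $W$, and with it
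$S^p(N'\times M\times M)$, has a point with residue field $k(N'\times M')$.

Apply Statement~\ref{diag} to $X=N'\times M\times M$. Since $M'$ is unrelated to $N'$
and $M$, this point lies on the diagonal. Since $N'$ is unrelated to $N''$ and $M'$,
it does not. This contradiction completes the proof of Theorem~\ref{main}.
\end{proof}

\begin{example}
Over an imperfect field the obstruction in (a) is already seen in dimension zero.
For $M=\Spec k(a^{1/p})$ with $a\notin k^p$ one has $\Phi M=1$, so
$$
\zeta_M(t)=(1+Mt+\ldots+Mt^{p-1})(1+t^p+t^{2p}+\ldots).
$$
A power structure satisfying (\ref{norm}) would make $\zeta_M(t^p)$ a divisor of
$\zeta_M(t)$. This would give $M\le1$, which is false.
\end{example}

Now let $U$ be a Noetherian scheme. The semiring $S_0(\Var_U)$ and the zeta function
are defined as before, using quasi-projective $U$-schemes and products over $U$.

\begin{theorem}\label{base}
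A power structure over $S_0(\Var_U)$ satisfying {\rm(\ref{norm})} exists if and only
if every residue field of $U$ of positive characteristic is a prime field. In
particular it exists for $U=\Spec\Z$.
\end{theorem}

\begin{proof}
Two $U$-schemes have the same class if their fibres over every point $u\in U$ do.
Indeed, a piecewise isomorphism over a generic point of $U$ extends over an open
set, and one concludes by Noetherian induction. Formula (\ref{geom}) commutes with
base change because the actions are free. So it defines a power structure over
$S_0(\Var_U)$.

The class of a symmetric power also commutes with passing to a fibre. To see this,
note that $S^n(X_u)\to(S^nX)_u$ is bijective on geometric points. It is also a closed
embedding: we may assume that $U$ is local with closed point $u$ and that
$X=\Spec R$, and then the orbit sums formed from a basis of $R\otimes k(u)$ lift to
invariant tensors in $R^{\otimes n}$.

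Hence, if all residue fields are as stated, the equation $Z_X=\zeta_X$ holds on
every fibre and therefore over $U$.

Conversely, let $k=k(u)$ have characteristic $p$ and be different from $\F_p$. Extend
the curve $C$ of (\ref{ineq}) to a scheme $\mathcal C$ over a dense open subset $U_1$
of the reduced closure of $u$. Let $\mathcal C'$ be its pull-back under the absolute
Frobenius of $U_1$. The equation
$\zeta_{\mathcal C}(t)=\tau^{\mathcal C}\zeta_{\mathcal C'}(t^p)$ holds on every
fibre, and so holds over $U$. As before, a power structure satisfying (\ref{norm})
gives $\mathcal C'\mathcal C\le S^p(\mathcal C^2)$. Restricting to $u$ we obtain
(\ref{ineq}), which was shown to be false.
\end{proof}

Over rings the obstruction disappears. Recall that the Grothendieck ring of stacks
with affine stabilizers is obtained from $K_0(\Var_k)$ by inverting $\LL$ and all
$\LL^n-1$, $n\ge1$ (see \cite[\S1]{E}).

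\begin{theorem}\label{rings}
For every field $k$ there are power structures satisfying {\rm(\ref{norm})} over
$K_0(\Var_k)$, over $K_0(\Var_k)[\LL^{-1}]$ and over the Grothendieck ring of stacks,
compatible with the natural homomorphisms between these rings.
\end{theorem}

\begin{proof}
Let $R$ be one of the three rings. We first extend the geometric structure to $R$,
following \cite{GLM1} and \cite[Lemma~2.2]{E}. We have
$Z_\LL=\zeta_\LL=\sum\LL^it^i$; in characteristic $p$ this uses $\Phi\LL=\LL$. So
$Z_{\LL X}=(\sum\LL^it^i)^X$. By (\ref{geom}) and \'etale descent, the coefficient of
this series at $t^n$ is a vector bundle of rank $n$ over that of $Z_X$. Hence
$Z_{\LL X}(t)=Z_X(\LL t)$.

Make the group $G=1+tR[[t]]$ a module over the polynomial ring $\Z[v]$, with $v$
acting by $t\mapsto\LL t$. A polynomial $f(v)$ acts on the $n$-th quotient of the
$t$-adic filtration of $G$ as multiplication by $f(\LL^n)$. So $v$ acts invertibly
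if $R$ is the second ring, and $v$ and all $v^m-1$ act invertibly if $R$ is the
third. The map $Z:K_0(\Var_k)\to G$ is $\Z[v]$-linear, where $v$ acts on the source
as $\LL$. It therefore extends uniquely to a $\Z[v]$-linear map $Z:R\to G$, and
$Z_m=1+mt+\ldots$ for $m\in R$. Every $A\in G$ has a unique expression
$\prod_{n\ge1}Z_{b_n}(t^n)$, and
\begin{equation}\label{product}
A^m=\prod_{n\ge1}Z_{mb_n}(t^n)
\end{equation}
is a power structure. In characteristic zero we are done. In characteristic $p$ the
endomorphism $\Phi$ extends to $R$. It commutes with $Z$, by uniqueness of linear
extensions, and so with (\ref{product}). We now modify this structure.

\begin{statement}\label{twist}
Let $R$ be a ring with a power structure, $\varphi$ a ring endomorphism of $R$ with
$\varphi(A^m)=(\varphi A)^{\varphi m}$ for all $A$ and $m$, and $q\ge2$ an integer.
Then the formula
\begin{equation}\label{star}
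A^{*m}=A^m\cdot\prod_{i\ge1}
\bigl((\varphi^iA)(t^{q^i})\bigr)^{\varphi^im-\varphi^{i-1}m}
\end{equation}
defines a power structure over $R$.
\end{statement}

\begin{proof}
Put $\theta A=(\varphi A)(t^q)$. This is an endomorphism of the group $1+tR[[t]]$,
and $\theta(A^m)=(\theta A)^{\varphi m}$. The map $\Theta A=\prod_{i\ge0}\theta^iA$ is
an automorphism of this group, with inverse $A\mapsto A/\theta A$, and it commutes
with the substitutions $t\mapsto t^s$. We have
$$
\Theta\bigl((\Theta^{-1}A)^m\bigr)
=\prod_{i\ge0}\bigl(\theta^iA/\theta^{i+1}A\bigr)^{\varphi^im}=A^{*m}.
$$
This gives properties 1--5 and 7. Property 6 is clear from (\ref{star}).
\end{proof}

Take $\varphi=\Phi$ and $q=p$. For $A=1+t+t^2+\ldots$ we have $\Theta^{-1}A=\tau$, so
$A^{*X}=\prod_{i\ge0}\tau(t^{p^i})^{\Phi^iX}$. The power $\tau^X=Z_X(t)/Z_X(t^p)$
given by (\ref{product}) agrees with the geometric one by (\ref{plain}). Hence
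$A^{*X}=\zeta_X$ by (\ref{frob}). All the constructions commute with the
homomorphisms between the three rings.
\end{proof}

\begin{remarks}
{\bf 1.} By (\ref{frob}) and (\ref{plain}),
$\zeta_X-Z_X=(\Phi X-X)t^p+\ldots$ over $K_0(\Var_k)$. Hence
$$
S^p(\LL X)-\LL^p\,S^pX=(\LL^p-\LL)(X-\Phi X).
$$
This is the exact defect, in the first degree not covered by
\cite[Proposition~2.1]{E}, of the equation $\zeta_{\LL X}(t)=\zeta_X(\LL t)$. If $X$
is defined over $\F_p$, there is no defect in any degree, even in the semiring,
because $\zeta_{\LL X}=Z_{\LL X}$ and $\zeta_X=Z_X$.

{\bf 2.} We do not decide whether the non-existence in Theorem~\ref{main} persists
when $S_0(\Var_k)$ is replaced by its image in $K_0(\Var_k)$. If it does, then
$\Phi X\ne X$ in $K_0(\Var_k)$ for some $X$, so this ring distinguishes some
universally homeomorphic varieties. Annala, Satriano and Sundbo \cite{ASS} obtain
the latter conclusion for perfect fields, conditionally on a conjecture.
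\end{remarks}

\medskip
{\bf An application.} A power structure over $K_0(\Var_\C)$ is called {\em effective}
if the coefficients of $A^m$ are classes of varieties whenever $m$ and the
coefficients of $A$ are. The geometric structure is effective, whereas the one
defined by the opposite pre-$\lambda$-structure is not \cite{GLM3}. Formula
(\ref{star}) shows that effectiveness does not characterize the geometric structure.

\begin{statement}
There are infinitely many effective power structures over $K_0(\Var_\C)$.
\end{statement}

\begin{proof}
Let $e_X(u,v)=\sum e^{ab}u^av^b$ be the Hodge--Deligne polynomial of $X$, and put
$\varphi X=e_X(\LL,\LL)$. This is a ring endomorphism. The Hodge--Deligne
specialization of $\zeta_X(t)$ is $\prod(1-u^av^bt)^{-e^{ab}}$ (see \cite{GLM2}), and
$\zeta_{\LL^n}=(1-\LL^nt)^{-1}$. So $\varphi(\zeta_X)=\zeta_{\varphi X}$, and by
(\ref{product}) $\varphi$ commutes with geometric powers.

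We claim that $\varphi X-X$ is the class of a variety for every variety $X$. It is
zero if $X$ is finite. If $\dim X=d>0$, then $\varphi X$ is a polynomial in $\LL$ of
degree $2d$ with positive leading coefficient. So it is enough to show that
$Y\le\LL^{2d}$ whenever $\dim Y<2d$. Each irreducible variety of dimension less than
$2d$ is birational to a subvariety of $\C^{2d}$, which can be translated so as not
to lie in a given proper closed subset. Noetherian induction on $Y$ now gives
disjoint embeddings of pieces covering $Y$, and the claim follows.

Hence $\varphi$ preserves classes of varieties, and the exponents
$\varphi^{i-1}(\varphi m-m)$ in (\ref{star}) are classes of varieties if $m$ is. So
(\ref{star}) is effective for every $q\ge2$. These structures are pairwise distinct,
since for $A=1+t+t^2+\ldots$ one has
$A^{*\LL}=\zeta_\LL(t)\,\bigl(1+(\LL^2-\LL)t^q+\ldots\bigr)$.
\end{proof}

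\begin{thebibliography}{99}

\bibitem{ASS} T.~Annala, M.~Satriano, E.~Sundbo, Grothendieck ring of varieties and
at-the-characteristic numerical invariants. arXiv:2610.02690.

\bibitem{BM} D.~Bejleri, S.~McKean, Symmetric powers of null motivic Euler
characteristic. arXiv:2406.19506.

\bibitem{B} T.~Beke, The Grothendieck ring of varieties and of the theory of
algebraically closed fields. J. Pure Appl. Algebra 221 (2017).

\bibitem{CNS} A.~Chambert-Loir, J.~Nicaise, J.~Sebag, Motivic integration. Progress in
Mathematics 325, Birkh\"auser, 2018.

\bibitem{D} M.~Demazure, Lectures on $p$-divisible groups. Lecture Notes in Mathematics
302, Springer, 1972.

\bibitem{E} T.~Ekedahl, A geometric invariant of a finite group. arXiv:0903.3148.

\bibitem{GLM1} S.M.~Gusein-Zade, I.~Luengo, A.~Melle-Hern\'andez, An exponential
function on the set of varieties. Preprint, 2002. Published as: A power structure
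over the Grothendieck ring of varieties. Math. Res. Lett. 11 (2004), 49--57.

\bibitem{GLM2} S.M.~Gusein-Zade, I.~Luengo, A.~Melle-Hern\'andez, Power structure over
the Grothendieck ring of varieties and generating series of Hilbert schemes of
points. Michigan Math. J. 54 (2006), 353--359.

\bibitem{GLM3} S.M.~Gusein-Zade, I.~Luengo, A.~Melle-Hern\'andez, On the
pre-$\lambda$ ring structure on the Grothendieck ring of stacks and the power
structures over it. arXiv:1008.5063.

\bibitem{K} M.~Kapranov, The elliptic curve in the S-duality theory and Eisenstein
series for Kac--Moody groups. arXiv:math/0001005.

\bibitem{Li} R.~Li, Motivic classes of stacks in finite characteristic and
applications to stacks of Higgs bundles. arXiv:2509.09861.

\bibitem{Mu} M.~Musta\c t\u a, Zeta functions in algebraic geometry. Lecture notes,
Chapter~7.

\bibitem{R} D.~Rydh, Families of cycles and the Chow scheme. Ph.D. thesis, KTH,
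Stockholm, 2008.

\bibitem{St} H.~Stichtenoth, Algebraic function fields and codes. Second edition,
Springer, 2009.

\end{thebibliography}
\end{document}
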